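# The directed random-walk model at large walk lengths: resonances and scaling of the pseudo-random-number bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the systematic errors that correlated pseudo-random numbers cause in the directed random-walk model of cluster Monte Carlo algorithms. General formulas have so far been limited to walks shorter than $3p/2$, where $p$ is the largest lag of the generator. We derive an expansion in the stopping probability, to any order and with a bound on the remainder. For the lagged Fibonacci rule it holds uniformly for all walk lengths. For shift registers it gives the leading resonances for any number of feedback positions, and we solve the two-lag case exactly up to length $2p$. Explicit scaling laws for the bias follow.

*Keywords:* random-number generator, directed random walk, gap test, scaling

## 1 Introduction

The error bars of a Monte Carlo calculation rest on the assumption that its random numbers are independent. Numbers produced by a recursion obey a whole hierarchy of relations instead [1]. Most of these are harmless in a given application, but some are not. Ferrenberg, Landau and Wong [2] found that well-tested generators give wrong results with the Wolff cluster algorithm [3].

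Shchur, Heringa and Blöte [4] isolated the mechanism in a directed walk that stops with probability $\nu$ at each step. For generators with lags $p>q$ they calculated the actual stopping probability $\nu^*(n)$ at lengths $n<p+\min(q,p-q)$, and in some special cases beyond. Their simulations show many further resonances at larger $n$. The formulas were later extended to the subtract-with-carry generator, in the same range [5,6]. Shchur and Blöte [7] found numerically that the bias of Wolff simulations obeys scaling laws and is largest when the mean cluster size is close to $p$. Bauke and Mertens [8] calculated the bias in the number of ones in a block of shift-register bits.

In this work we treat long walks analytically. For the lagged Fibonacci rule we show that, for every $n>p$,

$$\frac{\nu^*(n)}{\nu}=1+\nu\left(\frac12+\frac13\,\delta_{n,2p-q}+\frac12\,\delta_{n,2p}+\frac1{18}\,\delta_{n,3p}\right)+O(\nu^{2-\epsilon}).\tag{1}$$

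Here $0<\epsilon<1$ is arbitrary, $\nu$ is small and $p\ge\nu^{-\epsilon}$. The remainder is uniform in $n$, $p$ and $q$. Related expansions are known for the escape from a fixed chaotic map through a small hole [9,10], but here the dimension $p$ of the map is unbounded. For shift registers we find that the resonances recur with equal strength whenever the length is doubled.

Section 2 defines the model and Section 3 the generators. The expansion is derived in Section 4. It is applied to shift registers in Section 5 and to the lagged Fibonacci rule in Section 6. Section 7 gives the scaling laws, and Section 8 concludes.

## 2 The walk model

Each number $r(i)\in[0,1)$ decides whether the walker makes a step, with probability $\mu=1-\nu$, or stops. After a stop the next number is used for a new walk. In Algorithm $P$ of Ref. [4] a stop means $r\ge\mu$, and in Algorithm $N$ it means $r<\nu$. Independent numbers give the length distribution $P(n)=\mu^{n-1}\nu$, which is that of the clusters of an Ising chain with $\mu=\tanh K$.

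We average over all initial states of the generator, so that the sequence $r(i)$ is stationary. Let $B_J$ be the event that all numbers with indices in $J$ are stops. Let $C_I$ be the event that none with an index in $I$ is a stop. We write $Z(I)=\Pr(C_I)$ and $S(n)=Z(\{1,\dots,n\})$.

A walk of length $n$ consists of stops at $0$ and $n$ with none in between. The actual length distribution and stopping probability therefore satisfy

$$\nu P^*(n)=S(n-1)-2S(n)+S(n+1),\qquad \nu^*(n)=\frac{\nu P^*(n)}{S(n-1)-S(n)}.\tag{2}$$

The relative deviation is $\delta P=P^*/P-1$. We separate a background $h$ from a resonant part $g$ by defining

$$h(n)=1-\frac{S(n)}{S(n-1)},\qquad g(n)=\ln\frac{S(n+1)S(n-1)}{S(n)^2}.$$

Then Eq. (2) becomes

$$\nu^*=h+(e^g-1)\frac{(1-h)^2}{h}.\tag{3}$$

## 3 Random generators

A shift register forms $r(i)$ as the bitwise exclusive-or $\oplus$ of earlier words at fixed lags, the largest being $p$. For words of $l$ bits we take $\nu$ to be a multiple of $2^{-l}$.

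The lagged Fibonacci rule is $r(i)=r(i-p)+r(i-q)$ modulo 1. As in Refs. [4,5], we treat it for numbers of infinite precision. This is the limit $l\to\infty$ at each fixed $n$.

The characteristic polynomial $f$ is assumed to be primitive modulo 2. For two lags we put $s=p-q$, so that $f(x)=x^p-x^s-1$. Primitivity implies that $p$ and $s$ are coprime.

Let $\alpha$ be a root of $f$, over $\mathbb F_2$ for shift registers and over $\mathbb Q$ for the Fibonacci rule. The coordinates of $\alpha^i$ in the basis $1,\dots,\alpha^{p-1}$ express $r(i)$ in the initial numbers. We use the following terms.

- The *rank* $\rho(A)$ of a set of indices is the dimension spanned by the $\alpha^i$ with $i\in A$.
- A *$w$-point correlation* is a minimal dependent set of $w$ indices. Its *length* is the difference between its extreme indices.
- A set is *reducible* if it splits into two nonempty parts whose ranks add up to its own rank.

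A character of the numbers $r(i)$ has mean zero unless its coefficients form a relation between the $\alpha^i$. Hence linearly independent indices carry independent numbers, and $\Pr(B_A)\le\nu^{\rho(A)}$. Likewise the two parts of a reducible set are independent. We also use the standard fact [11] that any two elements of an irreducible set belong to a correlation contained in that set.

For two lags the relations are locally those of a two-dimensional lattice. Define the distance

$$d(i,j)=\min\{|a|+|b|:\ as+bp=i-j\}.$$

Represent the index $as+bp$ by the monomial $X^aY^b$, where $X$ is a variable and $Y=1+X$. The substitution $X=\alpha^s$ turns this monomial into $\alpha^{as+bp}$.

Since $\alpha^p=1+\alpha^s$ and $p,s$ are coprime, $\alpha^s$ generates the same field as $\alpha$ and has degree $p$. The substitution is thus injective on polynomials of degree below $p$. A set of diameter $D$ is represented, after a translation, by polynomials of degree at most $3D$. It follows that *a set of diameter less than $p/3$ has exactly the linear relations of its monomials*.

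## 4 Expansion of the correlation effect

Fix an order $k\ge1$ and put $M=2^{k+1}$. Suppose that a symmetric neighbour relation is given on $\{0,\dots,n\}$, in which each index has at most $\Delta$ neighbours, including itself. A set $A\supset J$ is *linked* to $J$ if each of its elements is joined to $J$ by a chain of neighbours within $A$. The following conditions will be verified for both generators.

- **(a)** If $|J|\le M$ and $I$ contains no neighbour of $J$, then $|\Pr(B_J|C_I)-\Pr(B_J)|\le\nu^{k+1}$.
- **(b)** A set of rank at most $k$ that is linked to $\{n\}$ or to $\{0,n\}$ has fewer than $M$ elements.

We assume that $\nu\Delta$ is smaller than a suitable constant. All constants in this Section depend only on $k$.

First we show that $Z(I)>0$ and

$$\Pr(B_J|C_I)\le4\nu^{\min(\rho(J),k+1)}\qquad(|J|\le M)\tag{4}$$

for every $I$. We use induction on $|I|$, as in the Lovász local lemma [12]. Let $I'$ be $I$ without the neighbours of $J$. Restoring these one at a time gives $Z(I)/Z(I')\ge(1-4\nu)^{M\Delta}\ge\frac12$. Thus $\Pr(B_J|C_I)\le2\Pr(B_J|C_{I'})$, and Eq. (4) follows from (a).

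For disjoint $I$ and $J\ne\emptyset$ we introduce the differences

$$\phi(J|I)=\sum_{J'\subset J}(-1)^{|J\setminus J'|}\ln Z(I\cup J'),\qquad\phi(J)=\phi(J|\emptyset).$$

They play the part of Mayer coefficients (see Ref. [13] for the relation with the local lemma). With $I=\{1,\dots,n-1\}$ one has

$$\ln(1-h(n))=\phi(\{n\}|I),\qquad g(n)=\phi(\{0,n\}|I).\tag{5}$$

Write $Z(I\cup J')/Z(I)$ by inclusion and exclusion, and expand the logarithm. The alternating sum keeps only products of nonempty sets $E_j$ that cover $J$:

$$\phi(J|I)=\sum_{m\ge1}\frac{(-1)^{m-1}}m\sum_{E_1\cup\dots\cup E_m=J}\ \prod_{j=1}^m(-1)^{|E_j|}\Pr(B_{E_j}|C_I).$$

For $|J|\le M$ the series converges geometrically by Eq. (4). Because $\sum\rho(E_j)\ge\rho(J)$, it gives $\phi(J|I)=O(\nu^{k+1})$ when $\rho(J)>k$. For an irreducible set and $m\ge2$ the rank inequality is strict, so that

$$\phi(A)=(-1)^{|A|}\Pr(B_A)+O(\nu^{\rho(A)+1}).\tag{6}$$

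For a reducible set $\phi(A)=0$, by independence.

Now let $i_1,i_2,\dots$ be the neighbours of $J$ in $I$, and put $I_j=I'\cup\{i_1,\dots,i_{j-1}\}$. The definition of $\phi$ gives the telescoping identity

$$\phi(J|I)=\phi(J|I')+\sum_j\phi(J\cup\{i_j\}|I_j).\tag{7}$$

By (a) the first term is $\phi(J)+O(\nu^{k+1})$. Starting from Eq. (5), we apply Eq. (7) repeatedly to each term of the sum whose first argument has rank at most $k$.

Every linked set $A\subset J\cup I$ of rank at most $k$ occurs exactly once. Indeed, it can be reached only through the largest $j$ with $i_j\in A$, and the same applies at each later stage.

By (b) there are fewer than $M$ stages. At each stage there are at most $M\Delta$ ways to raise the rank and, again by (b), fewer than $M$ ways to preserve it. The number of terms of rank $\rho\le k+1$ is therefore $O(\Delta^{\rho-\rho(J)})$.

Finally, suppose that $A=A_1\cup A_2$ with no neighbours between the two parts. Then $\phi(A)$ is an alternating sum of $\phi(A_1|E)$ over $E\subset A_2$, which is $O(\nu^{k+1})$ by (a). For the two quantities in Eq. (5) we conclude that

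$$\phi(J|I)=\sum_A\phi(A)+O\!\left(\nu^{k+1}\Delta^{k+1-\rho(J)}\right).\tag{8}$$

The sum runs over the irreducible sets $J\subset A\subset J\cup I$ that have rank at most $k$ and are connected by the neighbour relation.

## 5 Correlation effects for shift registers

We begin with two lags and $n\le2p$, where no expansion is needed. Put $y_i=r(i)$ for $0\le i<p$, and read the indices of $y$ modulo $p$. The rule gives

$$y_i\oplus y_{i+s}=\begin{cases}r(i+p),&0\le i<q,\\ r(i-p),&q\le i<p.\end{cases}$$

The $2p$ numbers $r(-s),\dots,r(p+q-1)$ are thus the site and bond variables of a ring, in which bond $i$ joins sites $i$ and $i+s$. A block of $p+m$ of these numbers that contains all sites contains $m$ bonds with consecutive labels. The next number, $r(p+q)=y_{-s}\oplus y_0\oplus y_s$, involves three adjacent sites.

Let $\mu$ be a multiple of $1/Q$, with $Q$ a power of 2, and retain the leading $\log_2Q$ bits. For values $a,b$ that allow a step, put $T_{ab}=1$ if $a\oplus b$ also allows a step, and $T_{ab}=0$ otherwise. A similar transfer matrix for single bits appears in Ref. [8]. If $W_j$ is the sum of the entries of $T^{j-1}$, then

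$$\begin{aligned}Q^pS(p+m)&=\prod_{\rm segments}W_j\qquad(0\le m<p),\\ Q^pS(2p)&={\rm Tr}\,T^p,\\ Q^pS(2p+1)&={\sum_{a,b,c}}'\,T_{ab}T_{bc}(T^{p-2})_{ca}.\end{aligned}\tag{9}$$

The product runs over the segments into which the $p-m$ missing bonds cut the ring, and $j$ is the number of sites of a segment. The prime requires that $a\oplus b\oplus c$ allows a step. Eqs. (2) and (9) determine $P^*(n)$ exactly for $p<n\le2p$, for any $\mu$ and both algorithms.

As an example take $\nu=1/Q\le\frac14$. For Algorithm $N$ one has $W_j=(Q-1)(Q-2)^{j-1}$. Hence $\nu^*(n)=\nu/\mu$ throughout $p<n\le2p-2$, without any resonance.

For Algorithm $P$ the only zeros of $T$ occur at complementary values $a,b$. The largest eigenvalue satisfies $\lambda^2=(Q-2)\lambda+1$. Its eigenvector equals $1+1/\lambda$ at $a=0$ and $1$ elsewhere, and the other eigenvalues have modulus at most 1. Moreover, $Q^p[S(2p)-S(2p+1)]$ is the sum of $(T^{p-2})_{ca}$ over distinct nonzero $a,c$. Therefore

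$$\nu P^*(2p)=\left(\frac\lambda Q\right)^p\left[\frac{(\lambda+1)^2/\lambda-(Q-2)(Q-3)/\lambda^2}{Q-2+(1+1/\lambda)^2}-1\right]+O(Q^{2-p}).$$

For $Q=32$ and $p=89$ this gives $\delta P(2p)=0.104$. The value measured in Ref. [4] is $0.109(3)$.

We now turn to arbitrary rules and $p\le n<2^p-1$. Call two indices neighbours if their numbers depend on a common initial number. Then (a) holds with no error, and every irreducible set is connected. Condition (b) holds because the $\alpha^i$ are distinct nonzero binary vectors.

If there are $m$ lags, the smallest being $q_{\min}$, neighbours differ by a combination of the lags with coefficients of modulus at most $n/q_{\min}$. Thus $\Delta\le(2n/q_{\min}+1)^m$.

Suppose that all correlations within $\{0,\dots,n\}$ have at least $w\ge3$ points. Let $a_w(n)$ be the number of $w$-point correlations with extreme indices $0$ and $n$. An irreducible set with more than one element has rank at least $w-1$, and in the case of equality it is a $w$-point correlation. Otherwise $w+1$ points would carry three relations, with each point in at most two of them. That requires $3w\le2(w+1)$, which is false.

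For Algorithm $N$ a $w$-point correlation has $\Pr(B_A)=c_w\nu^{w-1}$. Here $c_w$ is the probability that the exclusive-or of $w-1$ independent words below $\nu$ is again below $\nu$. It equals 1 if $\nu$ is a power of $\frac12$, and it is never less than $2^{1-w}$. For even $w$, complementing all bits gives the same probability for Algorithm $P$.

We use Eq. (8) with $k=w-1$ for $g$ and with $k=w-2$ for $h$. Then Eqs. (3) and (6) give

$$\frac{\nu^*(n)}\nu=1+(-1)^wc_wa_w(n)\,\nu^{w-3}+O\!\left((\nu\Delta)^{w-2}\right)\tag{10}$$

for Algorithm $N$, and for Algorithm $P$ if $w$ is even.

In Algorithm $P$ every stop has leading bit 1. Hence $\Pr(B_A)=0$ whenever $A$ contains a correlation of an odd number of points. For odd $w$, a $w$-point correlation has $Z(A)=\mu^w+\nu^w$, so that $\phi(A)=\nu^w+O(\nu^{w+1})$. By the counting argument above, the only irreducible sets of rank $w$ with $\Pr(B_A)\neq0$ are the $(w+1)$-point correlations. Raising $k$ by one, we obtain

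$$\frac{\nu^*(n)}\nu=1+\left[a_w(n)+c_{w+1}a_{w+1}(n)\right]\nu^{w-2}+O\!\left((\nu\Delta)^{w-1}\right)\tag{11}$$

for Algorithm $P$ and odd $w$. Thus the change of sign observed for odd correlations in Ref. [4] is accompanied by a change in the order of magnitude.

For two lags we can list the correlations that enter these formulas. Put $t=n/p$. If $q<p/2$, we run the rule backwards from the last $p$ numbers, with lags $p$ and $s$. In either case both lags are at least $p/2$. Then $\Delta\le15t^2$, and neighbours are at distance at most $5t$. For $n<p^2/45$, all correlations of three or four points are therefore relations between monomials $X^aY^b$ over $\mathbb F_2$. Such relations are known from Ledrappier's dynamical system [14]. We include a short derivation.

The field $\mathbb F_2(X)$ is a plane over its subfield of squares. According to the parities of $a$ and $b$, a monomial lies on one of the four distinct lines through $1$, $X$, $Y$ and $XY$. Given a minimal relation, divide by one of its terms and take square roots until more than one line is occupied. At least three lines are then occupied, since terms on two lines would cancel separately.

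If exactly three are occupied, multiply by a monomial so that the line of $XY$ is empty. Collecting terms gives $F_1^2+XF_2^2+YF_3^2=0$, which forces $F_1=F_2=F_3$. A three-term relation is thus a monomial multiple of $1+X+Y$. In a four-term relation the two terms on the same line add up to a monomial, so that the relation is a sum of two three-term relations.

If four lines are occupied, the relation can be written $F_1^2+XF_2^2+YF_3^2+XY=0$ with monomials $F_i$. This means $F_1=F_3+X$ and $F_2=F_3+1$. By the three-term result, both $F_3$ and $F_3/X$ are powers of $X$, $Y$ or $X/Y$ with exponents of the form $\pm2^j$. They cannot both be squares, which leaves $F_3=X^2$, $1/X$, $Y$ or $X/Y$. Each choice gives a monomial multiple of $1+X^3+XY+Y^3$.

Up to translation, the correlations are therefore:

- the triples $2^j\{0,s,p\}$ with $j\ge0$;
- the symmetric differences of two translated triples with one common point;
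- the quadruples $2^j\{0,3s,p+s,3p\}$ with $j\ge0$.

This list fixes $a_3$ and $a_4$ in

$$\frac{\nu_N^*(n)}\nu=1-c_3a_3(n)+O(\nu t^2),\qquad\frac{\nu_P^*(n)}\nu=1+\nu\left[a_3(n)+c_4a_4(n)\right]+O(\nu^2t^4).\tag{12}$$

For $q<p/2$ the second family includes the lengths $p+q$, $2p-q$ and $3p-2q$ seen in Ref. [4]. The list is invariant under doubling. Within the range of Eq. (12), each of these resonances therefore returns at twice its length.

## 6 Correlation effects for the lagged Fibonacci rule

Here Algorithms $P$ and $N$ are equivalent under $r\to-r$, and we use $N$. The neighbourhoods of Section 5 grow with $n$. We shall replace them by neighbourhoods that do not.

The distribution of the sequence is invariant under addition of any fixed solution of the rule. We construct a localized solution by the method of Lind, Schmidt and Verbitskiy [15]. For an integer $L>6$ consider

$$G(U,V)=\frac{(U^3-1)^{L+2}}{1+U-V}=\sum_{a,b}G_{ab}U^{-a}V^{-b},\qquad|U|=|V|=1.$$

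The denominator vanishes at only two points, where $U$ is a primitive cube root of unity. Its modulus grows linearly with the distance from these points, because $U$ and $V$ are not parallel there. Hence $G$ has $L$ continuous derivatives, and the real coefficients $G_{ab}$ are $O((1+|a|+|b|)^{-L})$.

Put $\omega(i)=\sum_{as+bp=i}G_{ab}$. Uniformly in the lags,

$$\sum_{d(i,0)\ge R}|\omega(i)|^{1/3}=O(R^{2-L/3}).\tag{13}$$

On $|x|=1$ the series $\Omega(x)=\sum\omega(i)x^{-i}$ satisfies $f\Omega=-(x^{3s}-1)^{L+2}$. So $\omega$ obeys the production rule modulo 1.

Let $\|\cdot\|$ be the distance to the nearest integer. If an integer Laurent polynomial $c(x)=\sum c_jx^j$ is not divisible by $f$, then

$$\Big\|\sum_jc_j\,\omega(z+j)\Big\|\ge\frac13\quad\text{for some }z.\tag{14}$$

Suppose otherwise. The deviations of these sums from the nearest integers then obey the rule exactly, as real numbers. They are summable and their Fourier series is annihilated by $f$, so they vanish. Thus $c\Omega$ has summable integer coefficients and is a Laurent polynomial. It follows that $f$ divides $c(x)(x^{3s}-1)^{L+2}$. This is impossible, since $f$ is irreducible and has a real root larger than 1.

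Next we bound conditional distributions. Let $\mathcal H$ be the event that finitely many numbers $r(j)$ each avoid a prescribed arc of length at most $\nu$. For $\nu$ small enough, depending only on $L$, we claim that $\Pr(\mathcal H)>0$ and

$$\Pr(r(i)\in E\,|\,\mathcal H)\le3|E|^{1/3}\tag{15}$$

for every index $i$ and arc $E$. We use induction on the number of prescribed arcs. Positivity follows at once from the induction hypothesis. The bound is trivial for $|E|>\frac14$, so let $4^{-m-2}<|E|\le4^{-m-1}$ with $m\ge0$.

For $0\le u<m$ let $z_u$ be the largest integer with $\|\omega(z_u)\|\ge4^{-u}/3$. It exists by Eq. (14) with $c=1$. The rule gives

$$\|\omega(z_u)\|\le\|\omega(z_u+s)\|+\|\omega(z_u+p)\|<\tfrac23\,4^{-u}.$$

Form the $2^m$ subset sums $\eta$ of the solutions $j\mapsto\omega(j-i+z_u)$. If two subsets first differ at $u$, their values at $i$ are at least $4^{-u}/9>|E|$ apart. The arcs $E+\eta(i)$ are therefore disjoint. Also $|\eta(j)|\le e_j$, where $e_j=\sum_u|\omega(j-i+z_u)|$.

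Shorten the arc prescribed at each $j$ by $e_j$ at both ends, and call the resulting event $\mathcal H'$. By the induction hypothesis, applied to the other arcs, each shortening multiplies the probability by at most $1+12\min(e_j,\nu)^{1/3}$. Hence

$$\Pr(\mathcal H')\le e^{12m\sigma}\Pr(\mathcal H),\qquad\sigma=\sum_j\min(|\omega(j)|,\nu)^{1/3}.$$

By Eq. (13), $\sigma\to0$ as $\nu\to0$, uniformly in the lags. We may thus assume $e^{12\sigma}\le2^{1/3}$. The $2^m$ translates of $\{r(i)\in E\}\cap\mathcal H$ are disjoint subsets of $\mathcal H'$ of equal probability. The left side of Eq. (15) is therefore at most $4^{-m/3}<3|E|^{1/3}$, as claimed.

We can now verify (a). Put $R=\nu^{-\epsilon/(4k)}$, and call two indices neighbours if their distance is at most $R$. Then $\Delta=O(R^2)$ for all $n$. Let $|J|\le M$, and let $I$ contain no neighbour of $J$. Consider a character

$$\psi(r)=\exp\Big(2\pi\mathrm i\sum_{j\in J}c_jr(j)\Big),\qquad|c_j|\le D=\lceil\nu^{-3(k+2)}\rceil.$$

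If $f$ divides $c$, then $\psi=1$ identically. Otherwise its unconditional mean is zero, and we take $\eta(j)=\omega(z+j)$ with $z$ from Eq. (14). Then $|1-\psi(\eta)|\ge\sqrt3$.

Some $j_0\in J$ has $|\eta(j_0)|\ge1/(3MD)$. If $L$ is large enough in terms of $k$ and $\epsilon$, and $\nu$ is small, Eq. (13) forces $d(z+j_0,0)<R/2$. Consequently $d(z+j,0)>R/2$ for all $j\in I$.

The integral of $\psi$ over $C_I+\eta$ equals $\psi(\eta)$ times its integral over $C_I$. These two events have equal probability. A sequence in $C_I$ but not in $C_I+\eta$ has some $r(j)$, $j\in I$, in a specified arc of length at most $|\eta(j)|$. Eqs. (13) and (15) therefore bound the conditional mean:

$$|\langle\psi\,|\,C_I\rangle|\le\frac6{\sqrt3}\sum_{j\in I}|\eta(j)|^{1/3}=O(R^{2-L/3}).$$

Enclose the indicator of $B_J$ between two products of trapezoidal functions with ramps of width $\nu^{k+2}$. Their unconditional means differ by $O(\nu^{k+2})$. Each is uniformly within $O(\nu^{k+2})$ of its Fejér sum of degree $D$, which has at most $(2D+1)^M$ coefficients, all of modulus at most 1. Thus

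$$|\Pr(B_J|C_I)-\Pr(B_J)|=O(\nu^{k+2})+O(D^MR^{2-L/3}).$$

For large $L$ and small $\nu$ this proves (a).

For (b) we use $p\ge\nu^{-\epsilon}$, which implies $MR<p/3$ for small $\nu$. A linked set with at least $M$ elements contains $2^k$ elements within distance $MR$ of one and the same endpoint. They differ by less than $p^2<2^p-1$. The corresponding $\alpha^i$ are distinct and nonzero modulo 2, so their rank exceeds $k$.

Hence Eq. (8) holds for every $n$, with remainder $O(\nu^{k+1-\epsilon})$. The constants depend only on $k$ and $\epsilon$. All sets in the sum have diameter less than $p/3$ and can be represented by monomials over $\mathbb Q$.

Their size is limited by the Wronskian argument of Refs. [16,17]. Take a minimal relation between $m+1$ monomials $X^aY^b$. Normalize it so that $\min a=\min b=0$, and put $H=\max(a+b)$. The Wronskians of any $m$ of the monomials are nonzero and proportional. Omitting a suitable monomial in each case shows that this polynomial has

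- order at least $\sum a-\binom m2$ at $X=0$;
- order at least $\sum b-\binom m2$ at $X=-1$;
- degree at most $\sum(a+b)-H-\binom m2$.

It follows that $H\le\binom m2$, so the correlation has length at most $\binom m2p$. Any set contributing to $g(n)$ contains a correlation through $0$ and $n$. Therefore, for each fixed $k$,

$$g(n)=O(\nu^{k+1-\epsilon})\qquad\text{for all }n>\binom k2p.\tag{16}$$

For $m=2$ the only relation is the production rule itself. It has $\Pr(B_A)=\nu^2/2$, and Eq. (8) with $k=2$ gives

$$\ln(1-h(n))=\ln\mu-\tfrac12\nu^2+O(\nu^{3-\epsilon})\qquad(n>p).\tag{17}$$

It remains to evaluate $g(n)$ for $n>p$ with $k=3$. Every contributing set lies in the linear span of a four-point correlation, which has $H=2$ or $H=3$.

For $H=3$ write the monomials as homogeneous cubics in $x$, $y$ and $z=x+y$. Up to signs these three forms play symmetric roles. Each is absent from one monomial, and hence from at least two, since a single term cannot cancel where that form vanishes. So two of the four monomials are pure cubes, say $x^3$ and $y^3$.

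The other two must be proportional modulo these cubes. Among the eight remaining monomials, the only such pairs are $(x^2y,x^2z)$, $(xy^2,y^2z)$ and $(xyz,z^3)$. The first two give three-point relations. The last gives

$$r(3p)=r(0)+r(3s)+3r(p+s),$$

whose span contains no further monomial. Here $\Pr(B_A)=\nu^3/18$, the volume of a simplex with edges $\nu$, $\nu$ and $\nu/3$.

For $H=2$ the span contains six monomials. They correspond to

$$\begin{gathered}r_1=r(0),\qquad r_2=r(s),\qquad r_3=r(2s),\\ r_4=r(p)=r_1+r_2,\qquad r_5=r(p+s)=r_2+r_3,\qquad r_6=r(2p)=r_4+r_5.\end{gathered}$$

The irreducible subsets of rank 3 are those with five or six elements, and those with four that contain none of the triples 124, 235 and 456. For small $\nu$ the relations between stops hold without reduction modulo 1. Then $\Pr(B_A)/\nu^3$ is the volume of the part of the unit cube in which the dependent numbers also lie in $[0,1)$.

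| Length | Sets | Relations | Volume of each set |
|---|---|---|---|
| $2p-q$ | 1345 | $r_5=r_3+r_4-r_1$ | $2/3$ |
| $2p-q$ | 12345 | $r_4=r_1+r_2,\ r_5=r_2+r_3$ | $1/3$ |
| $p+q$ | 2346, 23456 | $r_6=r_2+r_3+r_4$ | $1/6$ |
| $2p$ | 1356 | $r_6=r_1-r_3+2r_5$ | $5/12$ |
| $2p$ | 1346 | $r_6=r_3-r_1+2r_4$ | $5/12$ |
| $2p$ | 13456 | $r_6=r_4+r_5,\ r_3=r_1-r_4+r_5$ | $1/3$ |
| $2p$ | 1256, 12456 | $r_6=r_1+r_2+r_5$ | $1/6$ |
| $2p$ | 1236, 12346, 12356, 123456 | $r_6=r_1+2r_2+r_3$ | $1/12$ |

In rows with several sets, the additional numbers are partial sums of $r_6$ and impose no new condition. These rows cancel because of the sign $(-1)^{|A|}$ in Eq. (6). The other rows and the relation of length $3p$ give

$$g(n)=\nu^3\left(\tfrac13\delta_{n,2p-q}+\tfrac12\delta_{n,2p}+\tfrac1{18}\delta_{n,3p}\right)+O(\nu^{4-\epsilon})\qquad(n>p).$$

Substitution of this result and Eq. (17) in Eq. (3) proves Eq. (1).

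## 7 Scaling of the bias

Whenever $S(n)\to0$, Eq. (2) gives the mean walk length $1/\nu$ exactly, in accordance with Kac's recurrence theorem [18]. We therefore consider the next moment.

If the walks are laid end to end as the clusters of an Ising chain, $S(n)$ is the spin correlation function. The susceptibility is $\chi^*=1+2\sum_{n\ge1}S(n)$, with ideal value $\chi=(1+\mu)/\nu$. We write $\delta\chi=\chi^*/\chi-1$. The scaling variable is $\xi=p\nu$, the ratio of the largest lag to the mean walk length.

For the Fibonacci rule, summation of Eq. (17) gives

$$\ln[S(n)/\mu^n]=-\tfrac12\nu^2(n-p)_++O(n\nu^{3-\epsilon}),$$

where $u_+=\max(u,0)$. We exponentiate and use $\sum_n\mu^n(n-p)_+=\mu^{p+1}/\nu^2$. The neglected terms in $S(n)$ are $O(e^{-\nu n/2}(n\nu^{3-\epsilon}+n^2\nu^4))$. Hence

$$\delta\chi=-\frac{\xi e^{-\xi}}{2p}+O(\nu^{2-\epsilon}).\tag{18}$$

At fixed $p$ the leading term is largest in magnitude at $\xi=1$, where the mean walk length equals $p$.

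For shift registers some exceptional initial states never produce a stop, so we cut off the sum for $\chi^*$ at $n=p^2$. We take two lags and let $p\to\infty$ with $\xi$ in a compact subset of $(0,\infty)$. Put

$$\begin{aligned}k&=2,&\gamma(m)&=-c_3a_3(m)\,\nu^2&&\text{for Algorithm }N,\\ k&=3,&\gamma(m)&=[a_3(m)+c_4a_4(m)]\,\nu^3&&\text{for Algorithm }P.\end{aligned}$$

For $1\le t\le p^{1/10}$, Eq. (8) gives $\ln(1-h(n))=\ln\mu+\sum_{m<n}\gamma(m)+O(\nu^{k+1}t^6)$. The sum is $O(\nu^kt^4)$ by the count in Section 4. Summation over $n$ and exponentiation yield

$$S(n)=\mu^n\Big[1+\sum_m(n-m)_+\gamma(m)+O(\nu^kt^{10})\Big].$$

Since $S$ decreases, the terms with $p^{11/10}<n\le p^2$ are smaller than any power of $1/p$. Thus $\delta\chi=\nu^{-1}\sum_m\gamma(m)e^{-\nu m}+O(\nu^k)$. Explicitly,

$$\delta\chi_N=-\frac{c_3\,\xi}{p}\sum_{j\ge0}e^{-2^j\xi}+O(p^{-2}),\tag{19}$$

$$\delta\chi_P=\frac{\xi^2}{p^2}\sum_m\left[a_3(m)+c_4a_4(m)\right]e^{-\xi m/p}+O(p^{-3}).\tag{20}$$

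## 8 Conclusions

The deviations of the directed walk can be calculated far beyond the first resonance. They are ordered by the rank of the correlated numbers. A correlation need not produce a resonance of the corresponding order, as the cancellation at $p+q$ for the Fibonacci rule shows.

Earlier work found deviations of similar size for the two generators [4,6]. At large lengths they behave differently. The Fibonacci resonances move to ever higher orders in $\nu$, by Eq. (16), whereas those of shift registers return at each doubling.

This does not make the Fibonacci rule better for every observable. Its bias in the susceptibility is of order $1/p$, like that of a shift register with Algorithm $N$. With Algorithm $P$ the same shift register has a bias of opposite sign and of order $1/p^2$.

Eq. (9) is exact for all $\mu$. The expansions require small $\nu$, and we have not evaluated their constants. For two-lag shift registers they also require $\nu(n/p)^2$ to be small. The uniformity in $n$ for the Fibonacci rule refers to infinite precision. All results are averages over initial states.

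Eqs. (18)–(20) establish, in the one-dimensional model, the kind of scaling found numerically for Wolff simulations [7]. The exponents in higher dimensions remain to be derived.
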